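\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bEta}{\boldsymbol{\eta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\hh}{\widehat{\mathbf{h}}}
\newcommand{\hR}{\widehat{\mathbf{R}}}
\newcommand{\asy}{\mathrm{asy}}
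\newcommand{\eve}{\mathrm{eve}}
\newcommand{\SINR}{\mathrm{SINR}}

\begin{document}
\title{A Short Proof of the Asymptotic Secrecy Rate of Massive MIMO
under a Pilot Contamination Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Schober, Ng, Xiao, and Caire gave a closed-form asymptotic secrecy rate
for multi-cell multi-user massive multiple-input multiple-output (MIMO)
systems with matched filter precoding, artificial noise (AN), correlated
fading, and a multi-antenna active eavesdropper. We give a short proof of this
result from one Gaussian moment identity and the inequalities of Chebyshev and
Jensen. The proof covers the user and the eavesdropper together, is uniform in
the power allocation, and provides an error bound. It also clarifies the
statement. With two omitted lower-order terms restored, the formula is
asymptotically achievable whether or not the interference hardens. With or
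without these terms, it is asymptotically exact under a mild condition, which
holds in the pilot-contaminated regime for which it was designed. Two examples
show that the formula as printed can fail without this condition.
\end{abstract}

\section{Introduction}
A massive MIMO base station (BS) in time-division duplex mode learns its
downlink channels from uplink pilots \cite{Marzetta}. An eavesdropper that
repeats the pilot of a user corrupts the estimate and draws part of that user's
beam towards itself \cite{Zhou}. One defense is AN \cite{Goel}, which was
analyzed for multi-cell massive MIMO with a passive eavesdropper in \cite{Zhu}.

The active attack in correlated fading was studied by Wu \emph{et al.}, first
for a single-antenna eavesdropper \cite{WuICC} and then in general \cite{Wu}.
Their central result, \cite[Theorem 2]{Wu}, is a large-antenna formula for the
secrecy rate of matched filter precoding with AN (the MF-AN design). Their power
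allocation rules and secrecy conditions are derived from it. The proof in
\cite[Appendix B]{Wu} expands each channel estimate into user, eavesdropper,
and noise components, and applies trace lemmas \cite{Evans} to the resulting
products one at a time. Separate calculations are made for the two receivers,
for signal and AN, and for shared and unshared pilots. We are not aware of
another proof of the general case.

The tools used below are standard. The Gaussian moment theorem \cite{Reed}
underlies the usual closed-form rates for matched filtering, see \cite{BHS}.
Jensen's inequality was used to bound user rates from below in \cite{Ngo} and
eavesdropper capacities from above in \cite{ZhuHW}, and a Jensen gap of the
interference power appears in \cite{Caire}. For the uplink, it is observed in
\cite{Wennemo} that non-coherent interference does not concentrate, but is
dominated by the coherent interference caused by pilot contamination. The same
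mechanism is at work here.

Our contributions are the following.
\begin{enumerate}
\item We prove the formula without expanding any product into cross terms. Both
receivers transmit the same pilot, so one moment computation identifies all
constants. One application of Chebyshev's inequality then removes the
randomness of the AN power and of the precoder normalization. What remains is
the sum of two scalar Jensen gaps.
\item We determine in which sense the formula holds. Both gaps are nonnegative,
which gives achievability. They vanish when the interference and leakage powers
diverge, which gives the limit asserted in \cite{Wu}. That limit is false if no
condition is imposed, as we show by example.
\end{enumerate}

Section II recalls the model. Section III states the theorem and compares it
with the printed version. Section IV gives the examples, and Section V
concludes. The complete proof is in the Appendix.

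\emph{Notation:} We write $(\cdot)^H$ for the conjugate transpose, $\|\cdot\|$
for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and
$\preceq$ for the positive semidefinite order. Further, $\mathbf 1$ is the
all-ones vector, $\delta_{km}$ is the Kronecker delta, and
$[x]^+=\max\{x,0\}$. The number of BS antennas is $N$. The symbols $O(\cdot)$
and $o(\cdot)$ refer to $N\to\infty$, apply to matrices in norm, and are
uniform in the power allocation.

\section{System Model}
We use the model of \cite{Wu}. There are cells $l=0,\dots,L$, each with one BS
and $K$ single-antenna users. An eavesdropper with $N_e$ antennas targets user
$m$ of cell $0$. The channel from user $k$ of cell $j$ to BS $l$ is
$\bh_{jk}^l\sim\CN(\mathbf 0,\bR_{jk}^l)$. The eavesdropper's channel to BS $l$
is $\bH_E^l=(\bR_{E,T}^l)^{1/2}\mathbf G^l(\bR_{E,R}^l)^{1/2}$, where
$\mathbf G^l\in\mathbb C^{N\times N_e}$ has independent $\CN(0,1)$ entries. We
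abbreviate $\bh^l=\bh_{0m}^l$.

\subsection{Uplink Training and Channel Estimation}
All cells share $K$ orthogonal pilots of length $\tau$, and user $k$ of cell
$j$ sends pilot $k$ with power $P_{jk}>0$. The eavesdropper sends pilot $m$ with
power $P_E$ through an arbitrary precoder $\mathbf P_e$. Put
$\ba=\sqrt{P_E/N_e}\,\mathbf P_e\mathbf 1$. Correlating with pilot $k$, BS $l$
obtains
\begin{equation}\label{eq:y}
\by_{lk}=\tau\sum_{j=0}^L\sqrt{P_{jk}}\,\bh_{jk}^l
+\delta_{km}\tau\,\bH_E^l\ba+\mathbf n_{lk},
\qquad \mathbf n_{lk}\sim\CN(\mathbf 0,\tau N_0\bI).
\end{equation}
All channels and noise vectors are independent, and $N_0>0$. The covariance
matrix of $\by_{lk}$ is $\tau\bPsi_{lk}$, where
\begin{equation}\label{eq:Psi}
\bPsi_{lk}=N_0\bI+\tau\sum_{j=0}^LP_{jk}\bR_{jk}^l
+\delta_{km}\tau P_Er_{E,R}^l\bR_{E,T}^l,
\qquad P_Er_{E,R}^l=\ba^H\bR_{E,R}^l\ba .
\end{equation}
The minimum mean square error estimate of $\bh_{lk}^l$ is
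$\hh_{lk}=\bC_{lk}\by_{lk}$ with
$\bC_{lk}=\sqrt{P_{lk}}\,\bR_{lk}^l\bPsi_{lk}^{-1}$. Its covariance matrix and
mean energy are
\begin{equation}\label{eq:Rhat}
\hR_{lk}=\tau\bC_{lk}\bPsi_{lk}\bC_{lk}^H\preceq\bR_{lk}^l,
\qquad T_{lk}=\tr(\hR_{lk}).
\end{equation}

As $N$ grows, only the $N\times N$ correlation matrices and the downlink power
allocation may change. We assume that every such correlation matrix $\bR$, and
every pair $(l,k)$, satisfy
\begin{equation}\label{eq:A}
\tr(\bR^2)=O(N),\qquad \liminf_{N\to\infty}T_{lk}/N>0 .
\end{equation}

\emph{Remark 1:} No growth conditions are listed in \cite{Wu}, but the trace
lemma used there \cite[Corollary 1]{Evans} requires bounded spectral norms, and
the proof divides by $T_{lk}/N$. Assumption \eqref{eq:A} asks for no more. It
follows from the customary conditions $\|\bR\|=O(1)$ and
$\liminf\tr(\bR_{lk}^l)/N>0$, because
$T_{lk}\ge\tau P_{lk}(\tr\,\bR_{lk}^l)^2/(N\|\bPsi_{lk}\|)$.

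\subsection{Downlink Data Transmission}
The precoders and the AN shaping matrix of BS $l$ are
\begin{equation}
\bw_{lk}=\frac{\bu_{lk}}{\|\bu_{lk}\|},\qquad
\bU_l=\bI-\sum_{k=1}^K\bu_{lk}\bu_{lk}^H,\qquad\text{where }
\bu_{lk}=\frac{\hh_{lk}}{\sqrt{T_{lk}}}.
\end{equation}
The signal and AN power fractions $p,q\ge0$ satisfy $Kp+(N-K)q=1$, so
$q=O(1/N)$. Let $\gamma$ be the downlink signal-to-noise ratio, and let
$\sum'$ denote summation over all $(l,k)\ne(0,m)$. The
signal-to-interference-plus-noise ratios (SINRs) are
\begin{align}
\SINR_{0m}&=\frac{p\gamma|(\bh^0)^H\bw_{0m}|^2}
{p\gamma\sum'|(\bh^l)^H\bw_{lk}|^2+A},&
A&=1+q\gamma\sum_{l=0}^L(\bh^l)^H\bU_l^2\bh^l,\\
\SINR_\eve&=p\gamma\,\bw_{0m}^H\bH_E^0\bQ^{-1}(\bH_E^0)^H\bw_{0m},&
\bQ&=\bI+q\gamma\sum_{l=0}^L(\bH_E^l)^H\bU_l^2\bH_E^l .
\end{align}
As in \cite{Zhu,Wu}, the ergodic secrecy rate is
$R_{\sec}=[R_{0m}-C_\eve]^+$, where $R_{0m}=E[\log_2(1+\SINR_{0m})]$ and
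$C_\eve=E[\log_2(1+\SINR_\eve)]$.

\section{Asymptotic Secrecy Rate of the MF-AN Design}
The formula is built from the scalars and $N_e\times N_e$ matrices
\begin{align}
\Lambda_{lk}&=\delta_{km}\tau^2P_{0m}\big|\tr(\bC_{lm}\bR_{0m}^l)\big|^2
+\tr(\bR_{0m}^l\hR_{lk}),\label{eq:Lambda}\\
\bEta_{lk}&=\delta_{km}\tau^2\big|\tr(\bC_{lm}\bR_{E,T}^l)\big|^2\,
\bR_{E,R}^l\ba\ba^H\bR_{E,R}^l+\tr(\bR_{E,T}^l\hR_{lk})\,\bR_{E,R}^l .
\label{eq:eta}
\end{align}
The AN-plus-noise terms of the two receivers are represented by
\begin{align}
A_\asy&=1+q\gamma\theta_{b,q},\qquad
\theta_{b,q}=\sum_{l=0}^L\Big(\tr(\bR_{0m}^l)
-\sum_{k=1}^K\frac{\Lambda_{lk}}{T_{lk}}\Big),\\
\bQ_\asy&=\bI+q\gamma\sum_{l=0}^L\Big(\tr(\bR_{E,T}^l)\,\bR_{E,R}^l
-\sum_{k=1}^K\frac{\bEta_{lk}}{T_{lk}}\Big),
\end{align}
and the signal, interference, and leakage powers by
\begin{equation}
\theta_m=T_{0m}+\frac{\tr\big((\bR_{0m}^0-\hR_{0m})\hR_{0m}\big)}{T_{0m}},
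\qquad
\theta_{b,p}={\sum}'\,\frac{\Lambda_{lk}}{T_{lk}},\qquad
\tilde\theta_e=\frac{\tr(\bQ_\asy^{-1}\bEta_{0m})}{T_{0m}} .
\end{equation}
The asymptotic secrecy rate is
\begin{equation}\label{eq:Rasy}
R_\asy=\Big[\log_2\Big(1+\frac{p\gamma\theta_m}{p\gamma\theta_{b,p}+A_\asy}\Big)
-\log_2\big(1+p\gamma\tilde\theta_e\big)\Big]^+ .
\end{equation}

Substituting \eqref{eq:Psi} and \eqref{eq:Rhat} into the last terms of
\eqref{eq:Lambda} and \eqref{eq:eta} gives the expressions in
\cite[Theorem 2]{Wu}, plus one summand in each of $\Lambda_{lm}$ and
$\bEta_{lm}$ that is omitted there. These summands are, respectively,
\begin{equation}\label{eq:omit}
\tau^2P_{0m}\tr(\bR_{0m}^l\bC_{lm}\bR_{0m}^l\bC_{lm}^H)
\quad\text{and}\quad
\tau^2P_Er_{E,R}^l\tr(\bR_{E,T}^l\bC_{lm}\bR_{E,T}^l\bC_{lm}^H)\,\bR_{E,R}^l .
\end{equation}
Let $R_\asy^\circ$ denote \eqref{eq:Rasy} computed without them. This is the
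formula of \cite{Wu}.\footnote{We correct three slips of notation. The printed
$\Lambda_{0m}^l$ has $r_{E,R}^0$ for $r_{E,R}^l$. The printed $\eta_{ij}^l$ has
$\mathbf 1$ for $\mathbf P_e\mathbf 1$, so it covers only the unprecoded attack.
The printed $\theta_e$, which is $T_{0m}\tilde\theta_e$ here, has $\eta_{ij}^0$
for $\eta_{ji}^0$; this is immaterial when $\bEta_{0m}$ is real.}
Since $R_{\sec}$ is deterministic and the formula depends on $N$, the
convergence asserted there means $R_{\sec}-R_\asy^\circ\to0$.

\begin{theorem}\label{thm}
Assume \eqref{eq:A}. Let $\varphi(\theta)=\theta^{-1/2}\ln(1+p\gamma\theta)$
and $\varphi(0)=0$. There is a constant $c$ such that, for all large $N$ and
all $p\in[0,1/K]$,
\begin{equation}\label{eq:main}
-c\,\frac{\ln N}{N^{1/3}}\;\le\;R_{\sec}-R_\asy\;\le\;
c\Big(\frac{\ln N}{N^{1/3}}+\varphi(\theta_{b,p})+\varphi(\tilde\theta_e)\Big).
\end{equation}
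In particular, $R_\asy$ is always asymptotically achievable. Moreover,
$R_{\sec}-R_\asy\to0$ and $R_{\sec}-R_\asy^\circ\to0$ whenever
\begin{equation}\label{eq:H}
\text{each of $\theta_{b,p}$ and $\tilde\theta_e$ tends to $\infty$ or to $0$,}
\quad\text{or}\quad p\to0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\emph{Remark 2:} Condition \eqref{eq:H} holds when pilot contamination is
effective. We have $\theta_{b,p}\to\infty$ if
$|\tr(\bC_{lm}\bR_{0m}^l)|/\sqrt N\to\infty$ for some $l\ge1$. Since
$\bQ_\asy=O(1)$, we have $\tilde\theta_e\to\infty$ if
$\bR_{E,R}^0\ba\ne\mathbf 0$ and
$|\tr(\bC_{0m}\bR_{E,T}^0)|/\sqrt N\to\infty$. For uncorrelated fading with
fixed positive path gains, these traces are of order $N$. In the single-cell
single-user case, $\theta_{b,p}=0$.

\emph{Remark 3:} The orthogonality result \cite[Theorem 4]{Wu} follows at once.
If $\tr(\bR_{jm}^l\bR_{E,T}^l)=0$ for all $j,l$, then the null space of
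$\bR_{E,T}^l$ contains the range of every $\bR_{jm}^l$. It is invariant under
$\bPsi_{lm}$, and the last term of \eqref{eq:Psi} vanishes on it. Hence
$\bC_{lm}$ and $\hR_{lm}$ are the same as without an attack, and
$\bC_{lm}\bR_{E,T}^l=\hR_{lm}\bR_{E,T}^l=\mathbf 0$. Thus
$\bEta_{0m}=\mathbf 0$, and the formula reduces to the user's asymptotic rate
without an attack.

\section{Two Examples with a Single-Antenna Eavesdropper}
Both examples satisfy \eqref{eq:A} and have $N_e=1$, $\mathbf P_e=1$,
$\bR_{E,R}^l=1$, $P_{jk}=1$, and $q=0$. The first shows that the limit in
Theorem \ref{thm} needs a condition such as \eqref{eq:H}.

\begin{example}
Let $L=0$, $K=2$, $\gamma=2$, $P_E=1/4$, and let all correlation matrices be
$\bI$. Then $p\gamma=1$, $\theta_m=T_{0m}+O(1)$, $\theta_{b,p}=1$, and
$\tilde\theta_e=T_{0m}/4+1$. Hence $R_\asy$ and $R_\asy^\circ$ tend to $1$.

For $k\ne m$, the variable $\chi=|(\bh^0)^H\bw_{0k}|^2$ is exponential with
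mean $1$ for every $N$, and is independent of $\bu_{0k}$. Thus it does not
converge to its mean, contrary to a step of \cite[Appendix B]{Wu}. In
\eqref{eq:red} below, $X=\|\bu_{0k}\|^2\chi$ and $E|X-\chi|\to0$, so
$R_{0m}=\log_2T_{0m}-E[\log_2(1+\chi)]+o(1)$. By \eqref{eq:red} and
\eqref{eq:gap}, $C_\eve=\log_2(T_{0m}/4)+o(1)$. Therefore
\[
R_{\sec}\to2-E[\log_2(1+\chi)]\approx1.14>1 .
\]
\end{example}

The second example shows that, without \eqref{eq:H}, the printed formula need
not even be a lower bound. The omitted terms therefore cannot be left out of
\eqref{eq:main}.

\begin{example}
Let $L=13$, $K=m=1$, $\tau=N_0=P_E=\gamma=1$, and let $N$ be even. Put
$\bR_{01}^0=\bI$. For $l\ge1$, let $\bR_{01}^l$, $\bR_{l1}^l$, and
$\bR_{E,T}^l$ be block diagonal with repeated blocks
\[
\begin{bmatrix}2&1\\1&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
\begin{bmatrix}25&7\\7&2\end{bmatrix},
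\]
respectively. All other $N\times N$ correlation matrices are zero, so
$C_\eve=\tilde\theta_e=0$. For $l\ge1$, the blocks of $\bPsi_{l1}$, $\bC_{l1}$,
and $\hR_{l1}$ are
\[
\begin{bmatrix}29&8\\8&4\end{bmatrix},\qquad
\frac1{13}\begin{bmatrix}1&-2\\0&0\end{bmatrix},\qquad
\frac1{13}\begin{bmatrix}1&0\\0&0\end{bmatrix}.
\]
Hence $\tr(\bC_{l1}\bR_{01}^l)=0$ and $\Lambda_{l1}/T_{l1}=2$, of which the
omitted summand contributes $4/13$. This gives
$R_\asy^\circ=\log_2(1+\theta_m/23)$ with $\theta_m=(N+1)/2$.

The estimate $\hh_{l1}$ is supported on the odd coordinates. It is uncorrelated
with, and so independent of, the odd coordinates of $\bh^l$, which are
independent $\CN(0,2)$ variables. The interference power $W$ is therefore a sum
of $13$ independent exponential variables of mean $2$, and $E[1/W]=1/24$. The
signal power is independent of $W$ and has mean $\theta_m$. By Jensen's
inequality, $R_{\sec}\le\log_2(1+\theta_m/24)$. Thus
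$\liminf(R_\asy^\circ-R_{\sec})\ge\log_2(24/23)>0$.
\end{example}

\section{Conclusions}
The secrecy rate formula of Wu \emph{et al.} results from replacing the
interference and leakage powers by their means. Up to a vanishing error, each
replacement lowers the rate by a Jensen gap. This explains why the formula with
exact second moments is achievable in general, and why it is exact under
effective pilot contamination.

\appendix[Proof of Theorem \ref{thm}]

\emph{Step 1: Moments.} Zero-mean, jointly circularly symmetric Gaussian
scalars satisfy \cite{Reed}
\[
E[s_1^*s_2s_3^*s_4]=E[s_1^*s_2]E[s_3^*s_4]+E[s_1^*s_4]E[s_3^*s_2].
\]
Summing over coordinates gives, for vectors of the same kind,
\begin{equation}\label{eq:wick}
\Cov(\bx^H\by,\;\bx'^H\by)=\tr\big(E[\bx'\bx^H]\,E[\by\by^H]\big).
\end{equation}

The channel from either receiver to BS $l$ has the form
$\bZ=\bR^{1/2}\mathbf G\bS^{1/2}$, and enters \eqref{eq:y} only through a
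summand $\delta_{km}\tau\bZ\mathbf b$. Here $(\bZ,\bR,\bS,\mathbf b)$ is
$(\bh^l,\bR_{0m}^l,1,\sqrt{P_{0m}})$ for the user and
$(\bH_E^l,\bR_{E,T}^l,\bR_{E,R}^l,\ba)$ for the eavesdropper. The columns of
$\bZ$ satisfy $E[\mathbf z_j\mathbf z_i^H]=S_{ij}\bR$, so
$E[\bZ^H\mathbf M\bZ]=\tr(\mathbf M\bR)\bS$ for deterministic $\mathbf M$. This
and \eqref{eq:wick} yield
\begin{equation}\label{eq:mom}
E[\bZ^H\hh_{lk}]=\delta_{km}\tau\,\tr(\bC_{lm}\bR)\,\bS\mathbf b,\qquad
\Cov(\bZ^H\hh_{lk})=\tr(\bR\hR_{lk})\,\bS .
\end{equation}
Thus $\Lambda_{lk}$ and $\bEta_{lk}$ are exactly the second moments of
$\bZ^H\hh_{lk}$ for the two receivers. Consequently,
\begin{equation}\label{eq:means}
A_\asy=1+q\gamma\sum_lE[(\bh^l)^H\bU_l\bh^l],\qquad
\bQ_\asy=\bI+q\gamma\sum_lE[(\bH_E^l)^H\bU_l\bH_E^l].
\end{equation}

\emph{Step 2: Concentration.} Consider the vectors $\hh_{l1},\dots,\hh_{lK}$,
$\bh^l$, and the columns of $\bH_E^l$. By \eqref{eq:Rhat} and \eqref{eq:A},
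their covariance matrices have Frobenius norm $O(\sqrt N)$, and hence trace
$O(N)$. By the Cauchy--Schwarz inequality and \eqref{eq:wick}, the inner product
of any two of them, distinct or not, has mean $O(N)$ and variance $O(N)$. In
particular, $\bZ^H\bu_{lk}$ has mean $O(\sqrt N)$ and covariance $O(1)$.

Let $\varepsilon=N^{-1/3}$, and let $\mathcal G$ be the event that, for every
$l$, all these inner products lie within $\varepsilon N$ of their means. Their
number is fixed, so Chebyshev's inequality gives
$\Pr(\mathcal G^c)=O(1/(N\varepsilon^2))=O(\varepsilon)$.

We first work on $\mathcal G$. Estimates for different pilots are independent,
so $\bV=[\bu_{l1},\dots,\bu_{lK}]$ satisfies $\bV^H\bV=\bI+O(\varepsilon)$.
Hence $\|\bu_{lk}\|^2=1+O(\varepsilon)$ and
$\bU_l^2-\bU_l=\bV(\bV^H\bV-\bI)\bV^H=O(\varepsilon)$. Also, $\bZ^H\bZ=O(N)$ is
within $O(\varepsilon N)$ of its mean, and $\bZ^H\bu_{lk}$ is within
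$O(\varepsilon\sqrt N)$ of its mean. Therefore
\[
\bZ^H\bU_l^2\bZ
=\bZ^H\bZ-\sum_k(\bZ^H\bu_{lk})(\bZ^H\bu_{lk})^H+O(\varepsilon N)
=E[\bZ^H\bU_l\bZ]+O(\varepsilon N).
\]
Since $q=O(1/N)$, \eqref{eq:means} gives $A=A_\asy+O(\varepsilon)$ and
$\bQ=\bQ_\asy+O(\varepsilon)$. But $A\ge1$ and $\bQ\succeq\bI$, and $\mathcal G$
is nonempty for large $N$. So the deterministic quantities satisfy
$A_\asy\ge1/2$ and $\bQ_\asy\succeq\bI/2$, and both errors are relative errors
of size $O(\varepsilon)$. Finally, $E[(\bh^0)^H\hh_{0m}]=T_{0m}$ and
$\theta_m=T_{0m}+O(1)$, so
$|(\bh^0)^H\bw_{0m}|^2=(1+O(\varepsilon))\theta_m$.

Now define
\[
X={\sum}'\,|(\bh^l)^H\bu_{lk}|^2,\qquad
Y=\big\|\bQ_\asy^{-1/2}(\bH_E^0)^H\bu_{0m}\big\|^2 .
\]
By Step 1, $E[X]=\theta_{b,p}$ and $E[Y]=\tilde\theta_e$. We have shown that,
on $\mathcal G$,
\begin{equation}\label{eq:sur}
\SINR_{0m}=(1+O(\varepsilon))\frac{p\gamma\theta_m}{p\gamma X+A_\asy},\qquad
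\SINR_\eve=(1+O(\varepsilon))\,p\gamma Y .
\end{equation}
Multiplying $s\ge0$ by $1+O(\varepsilon)$ changes $\ln(1+s)$ by
$O(\varepsilon)$.

It remains to bound the contribution of $\mathcal G^c$. The two SINRs are at
most $\gamma\|\bh^0\|^2$ and $\gamma\|\bH_E^0\|_F^2$, so they and their two
approximations in \eqref{eq:sur} all have mean $O(N)$. If $s$ is any of these
four variables, then $\ln(1+s)\le2\ln N+s/N^2$ shows that $\mathcal G^c$
contributes $O(\varepsilon\ln N)$ to $E[\ln(1+s)]$. Hence
\begin{equation}\label{eq:red}
R_{0m}=E\Big[\log_2\Big(1+\frac{p\gamma\theta_m}{p\gamma X+A_\asy}\Big)\Big]
+O(\varepsilon\ln N),\qquad
C_\eve=E[\log_2(1+p\gamma Y)]+O(\varepsilon\ln N).
\end{equation}

\emph{Step 3: Jensen gaps.} The first integrand in \eqref{eq:red} is convex in
$X$, and the second is concave in $Y$. Replacing $X$ and $Y$ by their means
therefore lowers the first expectation and raises the second. Since $[\cdot]^+$
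is nondecreasing and $1$-Lipschitz, this proves the lower bound in
\eqref{eq:main}.

For the upper bound, put $J(W,\kappa)=\ln(1+\kappa E[W])-E[\ln(1+\kappa W)]$.
In natural logarithms, the second expectation rises by $J(Y,p\gamma)$. The first
falls by at most $J(X,p\gamma/A_\asy)$, because its integrand is a concave
function of $X$ minus $\ln(1+p\gamma X/A_\asy)$.

Both $X$ and $Y$ have the form $W=\|\bmu+\bxi\|^2$, with $\bmu$ deterministic,
$E[\bxi]=\mathbf 0$, and $v=E\|\bxi\|^2=O(1)$. Let
$\theta=E[W]=\|\bmu\|^2+v$. If $\theta=0$, then $J=0$. Otherwise, concavity and
monotonicity give $\ln(1+\kappa W)\ge\min\{1,W/\theta\}\ln(1+\kappa\theta)$,
while $\theta-W\le v+2\|\bmu\|\|\bxi\|$. Thus
\begin{equation}\label{eq:gap}
J(W,\kappa)\le\frac{E\big[[\theta-W]^+\big]}{\theta}\ln(1+\kappa\theta)
\le3\sqrt{\frac v\theta}\,\ln(1+\kappa\theta).
\end{equation}
As $\kappa\le2p\gamma$, this is $O(\varphi(\theta))$, which proves
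\eqref{eq:main}. Under \eqref{eq:H}, both values of $\varphi$ tend to zero,
since $\varphi(\theta)\le\min\{\sqrt{p\gamma},\,
\theta^{-1/2}\ln(1+\gamma\theta)\}$.

\emph{Step 4: The printed formula.} Each summand in \eqref{eq:omit} lies
between zero and the corresponding covariance in \eqref{eq:mom}, which is
$O(N)$. Removing these summands changes $A_\asy$ and $\bQ_\asy$ by $O(1/N)$,
and changes each $\theta\in\{\theta_{b,p},\tilde\theta_e\}$ by
$O(\min\{1,\theta\})$. Hence $p\gamma\theta_{b,p}+A_\asy$ and
$1+p\gamma\tilde\theta_e$ each change by a factor
$1+O(1/N+\min\{p,\theta,1/\theta\})$, which tends to $1$ under \eqref{eq:H}.
So $R_\asy-R_\asy^\circ\to0$, and the theorem is proved. \hfill$\blacksquare$

\begin{thebibliography}{13}
\bibitem{Marzetta} T. L. Marzetta, ``Noncooperative cellular wireless with
unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless
Commun.}, vol. 9, no. 11, 2010.
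\bibitem{Zhou} X. Zhou, B. Maham, and A. Hj{\o}rungnes, ``Pilot contamination
for active eavesdropping,'' \emph{IEEE Trans. Wireless Commun.}, vol. 11,
no. 3, 2012.
\bibitem{Goel} S. Goel and R. Negi, ``Guaranteeing secrecy using artificial
noise,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, no. 6, 2008.
\bibitem{Zhu} J. Zhu, R. Schober, and V. K. Bhargava, ``Secure transmission in
multicell massive MIMO systems,'' \emph{IEEE Trans. Wireless Commun.}, vol. 13,
no. 9, 2014.
\bibitem{WuICC} Y. Wu, R. Schober, D. W. K. Ng, C. Xiao, and G. Caire, ``Secure
massive MIMO transmission in the presence of an active eavesdropper,'' in
\emph{Proc. IEEE ICC}, 2015, arXiv:1505.01231.
\bibitem{Wu} Y. Wu, R. Schober, D. W. K. Ng, C. Xiao, and G. Caire, ``Secure
massive MIMO transmission with an active eavesdropper,'' \emph{IEEE Trans. Inf.
Theory}, vol. 62, no. 7, 2016, arXiv:1507.00789.
\bibitem{Evans} J. Evans and D. N. C. Tse, ``Large system performance of linear
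multiuser receivers in multipath fading channels,'' \emph{IEEE Trans. Inf.
Theory}, vol. 46, no. 6, 2000.
\bibitem{Reed} I. S. Reed, ``On a moment theorem for complex Gaussian
processes,'' \emph{IRE Trans. Inf. Theory}, vol. 8, no. 3, 1962.
\bibitem{BHS} E. Bj\"ornson, J. Hoydis, and L. Sanguinetti, ``Massive MIMO
networks: Spectral, energy, and hardware efficiency,'' \emph{Found. Trends
Signal Process.}, vol. 11, no. 3--4, 2017.
\bibitem{Ngo} H. Q. Ngo, E. G. Larsson, and T. L. Marzetta, ``Energy and
spectral efficiency of very large multiuser MIMO systems,'' \emph{IEEE Trans.
Commun.}, vol. 61, no. 4, 2013.
\bibitem{ZhuHW} J. Zhu, D. W. K. Ng, N. Wang, R. Schober, and V. K. Bhargava,
``Analysis and design of secure massive MIMO systems in the presence of
hardware impairments,'' arXiv:1602.08534, 2016.
\bibitem{Caire} G. Caire, ``On the ergodic rate lower bounds with applications
to massive MIMO,'' arXiv:1705.03577, 2017.
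\bibitem{Wennemo} E. Wennemo, K. W. Sung, and E. Bj\"ornson, ``DISC: A
deterministic instantaneous-SINR combiner for uplink massive MIMO systems,''
arXiv:2611.25897, 2026.
\end{thebibliography}
\end{document}
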